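\documentclass[12pt]{iopart}

\usepackage{amssymb}

\begin{document}

\title{Transfer of the growing mode through a cosmological bounce:
exact criterion, stable models and a finite-band bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A slow contraction gives the growing mode of the Bardeen potential
a nearly scale-invariant spectrum. It is known that this spectrum
can reach the expanding universe if the pressure perturbation at
the bounce is proportional to the potential itself. We derive such
a relation from a local, generally covariant action, and construct
smooth bounces, free from ghost and gradient instabilities at all
times and wavenumbers, which turn a contraction $a\propto|\eta|^q$
into an adiabatic spectrum with $n_s=1-2q$. For the whole class of
actions we solve the linear equations with explicit error bounds
and obtain a necessary and sufficient condition for the transfer.
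We also find an infinite sequence of outcomes, $n_s=1-2q+2/n$ with
$n$ a positive integer, which is missing from the existing
classification. These models contain an instantaneous interaction,
and we show what it costs to do without it. A bounce of finite
range $L$, with any number of fields and physical scales, can
flatten blue initial spectra over a band $k_1\le k\le k_2\ll 1/L$
only if its response varies by a factor $G$ with
$\ln G\gtrsim (k_2/k_1)\ln(1/k_2L)$. This scaling is optimal. All
results concern linear perturbations.
\end{abstract}

\maketitle

\section{Introduction}

If the present expansion was preceded by a contraction, the
inhomogeneities that we observe may have been produced before the
bounce. The most economical proposal of this kind is the
single-field Ekpyrotic one \cite{Ekp}. In a slow contraction,
vacuum fluctuations give the growing mode of the Bardeen potential
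$\Psi$ a nearly scale-invariant spectrum, while the comoving
curvature perturbation $\zeta$ stays blue. Since observations probe
the constant mode of $\zeta$ after the bounce, the proposal works
only if the bounce feeds the first mode into the second.

Bozza \cite{Bozza} analyzed this question for bounces with a single
physical scale, expanding the effective energy-momentum tensor in
powers of the Laplacian. He found two possible outcomes. The
spectrum of $\Psi$ can survive if the comoving pressure
perturbation $\delta p$ contains $\Psi$ without Laplacians.
Otherwise it reaches $\zeta$ suppressed by $k^2$. The condition is
only necessary, and the existence of a theory satisfying it was
left as an open problem.

Positive results have been obtained by choosing the matching
surface \cite{DurVer,BraWan}, by postulating the perturbation
equations \cite{Bozza,CFL,ABB}, or in five-dimensional settings
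\cite{Extra}. We know of none derived from a stable, local,
four-dimensional action. The stable Cuscuton bounce, for instance,
leaves the adiabatic spectrum blue \cite{KimGes}. The entropic and
adiabatic Ekpyrotic mechanisms \cite{NewEkp} avoid the question by
changing the contraction phase.

On the negative side there are three general arguments. Creminelli,
Nicolis and Zaldarriaga \cite{CNZ} exclude the transfer provided
that the bounce is not extremely sensitive to small local
perturbations. Chu, Furuta and Lin \cite{CFL} exclude it for causal
matching conditions, at leading order in a derivative expansion.
Copeland and Wands, and Cardoso and Wands \cite{Wands}, exclude it
for adiabatic perturbations in the long-wavelength limit. However,
observations cover a finite band of wavenumbers, and bounces can
amplify perturbations exponentially \cite{XueSte}. These arguments
give no bound on what a sum of gradient terms with large
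coefficients can do within the band.

In this work we go beyond both sets of results. We exhibit stable
covariant actions that perform the transfer, we give an exact
criterion for it within their class, and we show that the two
outcomes of Ref. \cite{Bozza} are not the only ones. We then prove
a bound for bounces of finite range which holds at finite $k$, with
no truncation of the gradient expansion and no assumption of
adiabaticity or of a single scale.

In Sect. 2 we state our hypotheses, and in Sect. 3 we give the
perturbation equations. In Sect. 4 we solve them and classify the
spectra. Sect. 5 presents explicit stable models. Sect. 6 proves
the bound for bounces of finite range. Sect. 7 discusses the limits
of the construction and Sect. 8 summarizes the results.

\section{The class of bouncing cosmologies}

We set $8\pi G_N=1$ and use the signature $(-+++)$. A prime denotes
the derivative with respect to conformal time $\eta$, and
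$\mathcal{H}=a'/a$. The effective density and pressure are defined
by $a^2\rho=3\mathcal{H}^2$ and
$a^2p=-\mathcal{H}^2-2\mathcal{H}'$. Our hypotheses are the
following.

\begin{itemize}
\item[(i)] The background is a spatially flat
Friedman-Robertson-Walker universe with smooth $a(\eta)>0$. The
only zero of $\mathcal{H}$ is at $\eta=0$, where $\mathcal{H}'>0$.

\item[(ii)] For $\eta\le\eta_-<0$, General Relativity (GR) holds,
with a canonical scalar field whose perturbations start in the
vacuum. Here $a=a_0\tau^q$, with $\tau=\mathrm{const}-\eta$ and
$q>0$.

\item[(iii)] For $\eta\ge\eta_+>0$, the background and the scalar
perturbations are those of GR with radiation. Here $a\propto\tau$,
with $\tau=\eta-\mathrm{const}$.

\item[(iv)] The dynamics follows from the action (\ref{Action})
below.
\end{itemize}

Hypothesis (iv) will be dropped in Sect. 6.

Let $\chi$ be a scalar field with
$X=-\partial_\mu\chi\,\partial^\mu\chi>0$. Its level surfaces have
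unit normal $n_\mu$, acceleration $A_\mu=n^\nu\nabla_\nu n_\mu$ and
intrinsic scalar curvature $\mathcal{R}$. We take
\begin{eqnarray}
\mathcal{S}&=&\int d^4x\sqrt{-g}\left[\frac{R}{2}-\rho
+(\rho+p)\sqrt{X}+\frac{M}{a^2}\left(\sqrt{X}-1\right)^2\right.
\nonumber\\
&&\left.\qquad+\,\alpha A_\mu A^\mu
+\frac{D-1}{2}\left(1-\sqrt{X}\right)\mathcal{R}\right].
\label{Action}
\end{eqnarray}
Here $\rho$, $p$, $a$, $M$, $\alpha$ and $D$ are fixed functions of
$\chi$, obtained by evaluating the corresponding functions of
cosmic time at $t=\chi$. The action is local and generally
covariant. The chosen background, with $\chi=t$, is a solution for
all smooth $M$, $\alpha$ and $D$ (see Appendix A). We require
\begin{equation}
M\ge0,\qquad \alpha\ge0,\qquad M+\alpha>0. \label{Pos}
\end{equation}
Outside $(\eta_-,\eta_+)$ we set $\alpha=0$, $D=1$ and
$M=(\mathcal{H}^2-\mathcal{H}')/c^2$, with $c^2=1$ before the
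bounce and $c^2=1/3$ after it. This reproduces (ii) and (iii).

Each ingredient of (\ref{Action}) is known. The construction around
a given background is that of the effective theory of cosmological
perturbations and of spatially covariant gravity \cite{EFT}. The
term linear in $\sqrt X$ is the Cuscuton \cite{Cuscuton}. The
acceleration term is the one introduced in Ho\v{r}ava gravity by
Blas, Pujol\`as and Sibiryakov \cite{BPS}. The kinetic coefficient
proportional to $k^2$ that it produces was used in Khronon
inflation \cite{Khronon} to obtain a scale-invariant spectrum in de
Sitter space. The last term is the known cure for the gradient
instability of non-singular bounces \cite{Stable}.

\section{Perturbation equations}

In the gauge $\chi=t$, the perturbed metric is
\begin{equation}
ds^2=a^2\left[-(1+2\phi)d\eta^2-2\sigma_{,i}\,d\eta\, dx^i
+(1-2\zeta)\delta_{ij}dx^idx^j\right].
\end{equation}
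The quadratic action, derived in Appendix A, is
\begin{eqnarray}
\mathcal{S}_2&=&\int d\eta\, d^3x\; a^2\left[
-3(\zeta'+\mathcal{H}\phi)^2
+2(\zeta'+\mathcal{H}\phi)\nabla^2\sigma\right.\nonumber\\
&&\left.\qquad+\,M\phi^2+\alpha(\nabla\phi)^2+(\nabla\zeta)^2
+2D\phi\nabla^2\zeta\right]. \label{S2}
\end{eqnarray}
Varying $\sigma$, $\phi$ and $\zeta$, we find for $k>0$
\begin{eqnarray}
&&\zeta'=-\mathcal{H}\phi, \label{E1}\\
&&(M+\alpha k^2)\phi=k^2(\mathcal{H}\sigma+D\zeta), \label{E2}\\
&&(a^2\sigma)'=a^2(D\phi-\zeta). \label{E3}
\end{eqnarray}

Eq. (\ref{E1}) says that the $(0i)$ component of the Einstein
tensor vanishes. Thus $\zeta$ is the comoving curvature
perturbation of the effective energy-momentum tensor, as in Ref.
\cite{Bozza}. The Bardeen potentials are
$\Psi=\zeta+\mathcal{H}\sigma$ and
$\Phi=\phi-\sigma'-\mathcal{H}\sigma$, and Eq. (\ref{E3}) gives
$\Psi-\Phi=(D-1)\phi$. Where $D=1$ there is no anisotropic stress,
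and momentum conservation gives
\begin{equation}
\delta p=-(\rho+p)\phi=-(\rho+p)\frac{k^2}{M+\alpha k^2}\,\Psi.
\label{dp}
\end{equation}
When $M$ vanishes, the factors of $k^2$ cancel and
$\delta p\propto\Psi$.

Using Eq. (\ref{E1}) to eliminate $\phi$ and integrating by parts,
the Lagrangian of one mode becomes
\begin{eqnarray}
&&\mathcal{L}_k=\frac{a^2}{\mathcal{H}^2}
\left[(M+\alpha k^2)|\zeta'|^2-Fk^2|\zeta|^2\right], \label{Red}\\
&&F=\frac{\mathcal{H}^2}{a^2}
\left[\left(\frac{a^2D}{\mathcal{H}}\right)'-a^2\right].
\label{F}
\end{eqnarray}
By (\ref{Pos}) there is no ghost at any $k>0$, and there is no
gradient instability if $F>0$. The pole at $\mathcal{H}=0$ is the
familiar artifact of the elimination of $\phi$ \cite{Crossing}:
Eqs. (\ref{E1})-(\ref{E3}) are regular there. Vector and tensor
perturbations obey the equations of GR.

To simplify the system, let $I(\eta)$ be the primitive of $a^2$
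which equals $a^2/\mathcal{H}$ at $\eta_-$, and define
\begin{equation}
\fl V=a^2\sigma+I\zeta,\qquad u=\frac{\mathcal{H}}{a^2},\qquad
v=D-uI,\qquad r(\eta,k)=\frac{k^2}{M+\alpha k^2}.
\end{equation}
Since $\Psi=uV+(1-uI)\zeta$, the variable $V$ is the amplitude of
the mode $\mathcal{H}/a^2$, which grows during the contraction.
Eqs. (\ref{E1})-(\ref{E3}) become
\begin{equation}
\zeta'=-a^2r\,u\,(v\zeta+uV),\qquad
V'=a^2r\,v\,(v\zeta+uV). \label{Can}
\end{equation}
This is a canonical system in the sense of spectral theory
\cite{Remling}. All dependence on $k$ is in the positive function
$r$.

The form (\ref{Can}) also covers Horndeski and beyond Horndeski
bounces. Their quadratic action \cite{Crossing} is obtained from
(\ref{S2}) with $\alpha=0$ by replacing $\zeta'+\mathcal{H}\phi$ by
$G_T\zeta'+\Theta\phi$, dividing the first term by $G_T$ and
multiplying $(\nabla\zeta)^2$ by $F_T$. The same steps lead to
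(\ref{Can}) with $I'=a^2F_T$, $V=a^2G_T\sigma+I\zeta$ and
$u=\Theta/(a^2G_T)$.

\section{Evolution of perturbations}

\subsection{Pre-bounce}

Let $\nu=1/2-q$ and $\epsilon=1-\mathcal{H}'/\mathcal{H}^2=1+1/q$.
The vacuum solution of (\ref{Red}) is
\begin{equation}
\zeta=\frac{1}{a_0}\sqrt{\frac{\pi}{8\epsilon}}\;
\tau^\nu H^{(1)}_\nu(k\tau). \label{Vac}
\end{equation}
At $\eta_-$ we have $V=a^2\Psi/\mathcal{H}=-a^2\epsilon\zeta'/k^2$.
We use $d(z^\nu H^{(1)}_\nu)/dz=z^\nu H^{(1)}_{\nu-1}$ and
$|H^{(1)}_{\nu-1}(z)|\simeq\Gamma(1-\nu)(2/z)^{1-\nu}/\pi$. The
initial data for the bounce then behave, as $k\rightarrow0$, as
\begin{equation}
|V_-|\simeq a_0\sqrt{\frac{\epsilon}{\pi}}\;2^{q-1}\,
\Gamma(q+1/2)\,k^{\nu-2},\qquad \zeta_-=O(k^{-|\nu|}). \label{In}
\end{equation}
Here and below, $\simeq$ means that the ratio tends to one. For
$\nu=0$, the symbol $O(k^{-|\nu|})$ stands for $O(|\ln k|)$.

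\subsection{Bounce}

Let $T(k)$ be the matrix that carries $(\zeta,V)$ from $\eta_-$ to
$\eta_+$. We introduce the scalar product
\begin{equation}
\langle f,g\rangle=\int\limits_{\eta_-}^{\eta_+}f\,g\;a^2r\,d\eta.
\end{equation}
Integrating (\ref{Can}) from $\eta_-$, we see that $g=v\zeta+uV$
satisfies $g=v\zeta_-+uV_-+Kg$, where
\begin{equation}
\fl (Kg)(\eta)=\int\limits_{\eta_-}^{\eta}
\left[u(\eta)v(\tilde\eta)-v(\eta)u(\tilde\eta)\right]
g(\tilde\eta)\,a^2(\tilde\eta)\,r(\tilde\eta,k)\,d\tilde\eta.
\end{equation}
This is a Volterra operator with bounded kernel, so the $j$-th term
of $(1-K)^{-1}=\sum_jK^j$ is bounded by $\mathrm{const}^j/j!$ and
the series always converges. Inserting $g$ back into (\ref{Can}),
we obtain the exact solution
\begin{equation}
T=\left(\begin{array}{cc}
1-\langle u,(1-K)^{-1}v\rangle & -\langle u,(1-K)^{-1}u\rangle\\
\langle v,(1-K)^{-1}v\rangle & 1+\langle v,(1-K)^{-1}u\rangle
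\end{array}\right). \label{T}
\end{equation}

The entry $T_{12}$ carries the growing mode into $\zeta$. To
estimate it, define
\begin{equation}
\fl J(k)=\langle u,u\rangle=\int\limits_{\eta_-}^{\eta_+}
\frac{\mathcal{H}^2}{a^2}\frac{k^2\,d\eta}{M+\alpha k^2},\qquad
\Delta^2(k)=\langle u,u\rangle\langle v,v\rangle
-\langle u,v\rangle^2. \label{J}
\end{equation}
The square of the kernel of $K$ is symmetric, and its integral over
$\tilde\eta<\eta$ is exactly $\Delta^2$. Hence $\Delta$ is the
Hilbert-Schmidt norm of $K$, and
$|\langle u,K^ju\rangle|\le J\Delta^j$. For $\Delta<1$ we get
\begin{equation}
|T_{12}+J|\le\frac{\Delta}{1-\Delta}\,J. \label{Err}
\end{equation}
In particular, no symmetry of the bounce can make $T_{12}$ vanish
when $\Delta<1/2$.

We need two further estimates. The matrix of the system (\ref{Can})
has norm $a^2r(u^2+v^2)$. With
$\Lambda=\langle u,u\rangle+\langle v,v\rangle$, Gronwall's
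inequality bounds the evolution between any two times by
$e^\Lambda$. Variation of constants then gives, for two
non-negative weights $r$ and $\tilde r$,
\begin{equation}
\|T-\tilde T\|\le e^{\Lambda+\tilde\Lambda}
\int\limits_{\eta_-}^{\eta_+}a^2(u^2+v^2)\,|r-\tilde r|\,d\eta.
\label{Cont}
\end{equation}
For $k\le1$ we have $r\le1/\min(M+\alpha)$, so $T$ stays bounded as
$k\rightarrow0$.

\subsection{Post-bounce}

In the radiation era, with $c^2=1/3$, the solution is
\begin{equation}
\zeta=\zeta_{\rm out}\frac{\sin ck\tau}{ck\tau}
+\zeta_{\rm dec}\frac{\cos ck\tau}{\tau},
\end{equation}
and the amplitude of the constant mode is
\begin{equation}
\zeta_{\rm out}=(\tau\zeta)'\cos ck\tau+ck\tau\zeta\sin ck\tau.
\label{Match}
\end{equation}
At $\eta_+$ we have $\zeta'=O(k^2)(|\zeta|+|V|)$. Therefore
$\zeta_{\rm out}-\zeta(\eta_+)$ and $\zeta_{\rm dec}$ are of the
same order. From (\ref{In}) and the boundedness of $T$,
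\begin{equation}
\zeta_{\rm out}=T_{12}(k)\,V_-+O(k^{-|\nu|}). \label{Out}
\end{equation}
Whenever the first term dominates, the final spectrum is
\begin{equation}
\mathcal{P}(k)\equiv\frac{k^3|\zeta_{\rm out}|^2}{2\pi^2}\simeq
\frac{4^q\,\Gamma(q+1/2)^2\,\epsilon a_0^2}{8\pi^3}\;
T_{12}^2(k)\,k^{-2q}. \label{Spec}
\end{equation}
We define the spectral index by
$\mathcal{P}\simeq\mathrm{const}\times k^{n_s-1}$.

\subsection{Discussion}

The outcome is controlled by the set $Z$ of times at which $M=0$.
On this set $\alpha$ is bounded away from zero, by (\ref{Pos}). As
$k\rightarrow0$, the weight $r$ tends pointwise and boundedly to
the function $r_0$ equal to $1/\alpha$ on $Z$ and to zero
elsewhere. By (\ref{Cont}) and dominated convergence, $T$ tends to
the matrix $T^0$ obtained from (\ref{T}) with the weight $r_0$.
Since $\nu+|\nu|<1$, Eq. (\ref{Out}) gives
\begin{equation}
\lim_{k\rightarrow0}\frac{\zeta_{\rm out}}{V_-}=T^0_{12}.
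\label{Crit}
\end{equation}

If $Z$ has zero measure, $T^0$ is the identity. If it has positive
measure, then
\begin{equation}
J_0=\int_Z\frac{\mathcal{H}^2}{a^2\alpha}\,d\eta>0,
\end{equation}
and (\ref{Err}) shows that $T^0_{12}\neq0$ when the corresponding
$\Delta_0$ is less than $1/2$. For arbitrary $\Delta_0$, replace
$\alpha$ by $\alpha/s$. Then $T^0_{12}$ is an entire function of
$s$ whose derivative at the origin is $-J_0\neq0$, so its zeros are
isolated. We have proved the following criterion.

{\it The growing mode passes to the constant mode with its spectrum
unchanged if and only if $T^0_{12}\neq0$. For this it is necessary
that $M$ vanish on a set of times of positive measure. This
condition is also sufficient, except for a discrete set of
normalizations of $\alpha$, none of which has $\Delta_0<1/2$.}

If $Z$ is empty, then $r=O(k^2)$ and
$\zeta_{\rm out}=O(k^{-|\nu|})$. This is the usual result, which
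allows scale invariance for a dust-like contraction \cite{Dust}.

There is a third possibility. Suppose that $M$ vanishes at a single
time $\eta_0\neq0$, with $M\simeq M_0(\eta-\eta_0)^{2n}$ and
$n\ge1$. In Eq. (\ref{J}) we set $\eta=\eta_0+\ell z$, with
\begin{equation}
\ell=\left[\alpha(\eta_0)k^2/M_0\right]^{1/(2n)}.
\end{equation}
For $k\le1$, the quantity $M+\alpha k^2$ is bounded below on the
whole interval by a constant times $(\eta-\eta_0)^{2n}+k^2$. Thus
$r\le\mathrm{const}/(1+z^{2n})$. It follows that
$\Delta\le\Lambda=O(\ell)$, and that dominated convergence applies
to $J/\ell$. Using (\ref{Err}) and
$\int dz/(1+z^{2n})=\pi/[n\sin(\pi/2n)]$, we find
\begin{equation}
T_{12}\simeq-\frac{\pi\,\ell}{n\sin(\pi/2n)}
\left.\frac{\mathcal{H}^2}{a^2\alpha}\right|_{\eta_0}
\propto k^{1/n}. \label{Frac}
\end{equation}
The first term of (\ref{Out}) dominates for every $q>0$, because
$\nu+|\nu|<1\le2-1/n$. The three cases are collected in the diagram
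\begin{equation}
\fl\left\{\begin{array}{lll}
M>0 & \Longrightarrow\ \zeta_{\rm out}=O(k^{-|\nu|}) & \\
M\ \mbox{has one zero, of order}\ 2n &
\Longrightarrow\ \zeta_{\rm out}\propto k^{\nu-2+1/n}, &
n_s=1-2q+2/n\\
T^0_{12}\neq0 &
\Longrightarrow\ \zeta_{\rm out}\propto k^{\nu-2}, & n_s=1-2q.
\end{array}\right. \label{Diagram}
\end{equation}

The middle line has no counterpart in Ref. \cite{Bozza}, although
it occurs for smooth bounces in which all parameters are of order
one. At every time except $\eta_0$, Eq. (\ref{dp}) has an expansion
in Laplacians that starts with $k^2\Psi$. However, its radius of
convergence $\sqrt{M/\alpha}$ shrinks to zero at $\eta_0$, and the
series cannot be integrated term by term. As a result, {\it a zero
of order $2n$ gives a scale-invariant adiabatic spectrum after a
contraction with $q=1/n$, that is with $p/\rho=(2n-1)/3$}. The case
$n=2$ is the contraction driven by a free massless scalar field.

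\section{Explicit stable models}

We now show that every line of (\ref{Diagram}) is compatible with
$F>0$ at all times. Let $h(\eta)$ be any smooth positive function
equal to $q/\eta^2$ for $\eta\le-1$ and to $1/\eta^2$ for
$\eta\ge1$. The background $\mathcal{H}=\eta h$ has the form
required by (i)-(iii).

Let $b(\eta)$ be smooth, even and non-increasing in $|\eta|$, with
$b=1$ for $|\eta|\le1$ and $b=0$ for $|\eta|\ge2$. We choose
\begin{equation}
D=1-\lambda\frac{b\,h}{a^2},\qquad
\lambda>\max_{|\eta|\le1}
\frac{a^2(\mathcal{H}'-\mathcal{H}^2)}{h^2}.
\end{equation}
Then $a^2D/\mathcal{H}=a^2/\mathcal{H}-\lambda b/\eta$, and Eq.
(\ref{F}) gives
\begin{equation}
F=\mathcal{H}^2-\mathcal{H}'+\lambda\frac{h^2}{a^2}(b-\eta b').
\end{equation}
For $|\eta|\le1$ this is positive by the choice of $\lambda$. For
$|\eta|\ge1$ we have $\mathcal{H}^2-\mathcal{H}'>0$ and the last
term is non-negative. So $F>0$ everywhere.

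Take $\eta_+=2$ and $\eta_-<-2$. Let $c^2(\eta)$ decrease smoothly
from $1$ to $1/3$ within $|\eta|\le1$, and let $\beta(\eta)$ be a
smooth function with values in $[0,1]$ and support in
$(\eta_-,-2)$. With a constant $C>0$, we set
\begin{equation}
M=(1-\beta)\frac{F}{c^2},\qquad
\alpha=\beta\,\frac{C^2\mathcal{H}^2}{\epsilon a^4}.
\end{equation}
The conditions (\ref{Pos}) hold, and $Z$ is the set where
$\beta=1$. If $\beta<1$ everywhere we get the first line of
(\ref{Diagram}). If $1-\beta$ has one zero, of order $2n$, we get
the second.

If $Z$ is an interval $[\eta_1,\eta_2]$, we can compute $T^0_{12}$
in closed form. For the weight $r_0$, both $\zeta$ and $V$ are
constant outside $Z$. Inside $Z$ we have $D=1$, and the variable
$S=a^2\Psi/\mathcal{H}=V+(a^2/\mathcal{H}-I)\zeta$ obeys
\begin{equation}
S'=\epsilon a^2\zeta,\qquad \zeta'=-\frac{\epsilon a^2}{C^2}\,S.
\end{equation}
This is a rotation of the vector $(C\zeta,S)$. Starting from
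$\zeta=0$ and $V=S=1$, we obtain
\begin{equation}
T^0_{12}=-\frac{\sin\theta}{C},\qquad
\theta=\frac{\epsilon}{C}\int\limits_{\eta_1}^{\eta_2}a^2d\eta.
\end{equation}
The exceptional normalizations of Sect. 4.4 are those with
$\sin\theta=0$. For all the others,
\begin{equation}
\mathcal{P}(k)\simeq
\frac{4^q\,\Gamma(q+1/2)^2\,\epsilon a_0^2}{8\pi^3}\,
\frac{\sin^2\theta}{C^2}\;k^{-2q}. \label{Final}
\end{equation}
For example, $q=0.0175$ gives $n_s=0.965$. If $\beta$ falls from
one to zero over two intervals of width $\delta$, Eq. (\ref{Cont})
shows that $T_{12}(k)-T^0_{12}=O(\delta+k^2)$. The departure from
the power law at small $k$ can thus be made uniformly as small as
desired.

\section{Bounces with finite range}

On $Z$, Eq. (\ref{E2}) is a Poisson equation for the lapse, which
therefore responds at once to distant sources. We now drop
hypothesis (iv) and ask whether a bounce of finite range can give a
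flat spectrum at least over the observed band $k_1\le k\le k_2$.

\subsection{Definitions}

In any linear theory with a homogeneous and isotropic background,
\begin{equation}
\zeta_{\rm out}=\sum_{i=1}^{N}f_i(k)\,Y_i,\qquad
\mathcal{P}(k)=f(k)^TW(k)f(k).
\end{equation}
The $Y_i$ are the incoming amplitudes, the $f_i$ are real transfer
functions, and $W$ is the symmetrized covariance matrix of the
$Y_i$ multiplied by $k^3/2\pi^2$. The number $N$ is arbitrary.

We say that the bounce has {\it range} $L$ if $f$ extends to an
even analytic function on the complex disc $|k|\le1/L$. We say that
the input is {\it blue} if, for some $\gamma>0$ and $\kappa\ge1$,
\begin{equation}
W(k_1)\le\kappa^2(k_1/k)^{2\gamma}\,W(k)
\qquad\mbox{for }k_1\le k\le k_2, \label{Blue}
\end{equation}
in the sense of quadratic forms. Finally, with
$\|y\|^2=y^\dagger W(k_1)y$, we define the {\it gain}
\begin{equation}
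G=\frac{\max_{|k|=1/L}\|f(k)\|}{\|f(k_1)\|}.
\end{equation}
It compares the response at the scale $L$ with the response at the
longest observed wavelength. If $f$ is the Fourier transform of a
kernel $\mathcal{K}$, the numerator is at most
$\int\|\mathcal{K}(\mathbf{x})\|e^{|\mathbf{x}|/L}d^3x$. For a
kernel confined to $|\mathbf{x}|\le L$, a large $G$ thus means that
the observed signal is what remains after a cancellation to at
least one part in $G/e$.

Let us check these properties for a causal bounce following the
contraction (ii). As in Ref. \cite{CFL}, causality is a statement
about the Cauchy data. On the comoving slice $\eta_-$, the
perturbations of these data are built from $\zeta$,
$\sigma_{,ij}$ and $\phi\propto\nabla^2\Psi$. They contain $V$ only
through its second derivatives. On the final slice, $\zeta$ is read
from the metric components transverse to $\mathbf{k}$, with no
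inverse Laplacian. Suppose that the final data depend on the
initial ones through kernels that have compact support, or that are
integrable against $e^{|\mathbf{x}|/L'}$ for some $L'<L$. Then
$\zeta_{\rm out}$ is a combination of $\zeta_-$ and $k^2V_-$ with
coefficients analytic on the disc, and even by isotropy. The same
holds if $\zeta$, $k^2V$ and any internal variables obey a regular
first-order system whose coefficients are analytic in $k^2$ on the
disc, however large they are.

For non-integer $\nu$, we write (\ref{Vac}) as
\begin{equation}
\zeta=Y_1\,(k\tau)^\nu J_{-\nu}(k\tau)
+Y_2\,(\tau/k)^\nu J_\nu(k\tau).
\end{equation}
The two basis functions are even and entire in $k$, so using $Y_1$
and $Y_2$ in place of $\zeta_-$ and $k^2V_-$ preserves analyticity.
From $i\sin(\pi\nu)H^{(1)}_\nu=J_{-\nu}-e^{-i\pi\nu}J_\nu$ we get
\begin{equation}
W(k)\propto k^3\left(\begin{array}{cc}
k^{-2\nu} & -\sin\pi q\\ -\sin\pi q & k^{2\nu}
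\end{array}\right).
\end{equation}
This matrix lies between $1-|\sin\pi q|$ and $1+|\sin\pi q|$ times
its diagonal part. Hence, for $0<q<2$ and $q\neq1/2,\,3/2$, Eq.
(\ref{Blue}) holds with
\begin{equation}
\gamma=\frac32-|\nu|,\qquad
\kappa^2=\frac{1+|\sin\pi q|}{1-|\sin\pi q|}. \label{Ekpblue}
\end{equation}
It continues to hold if we add any number of independent white
noise inputs, for which $W\propto k^3$.

\subsection{The bound}

{\it Consider a bounce of range $L\le1/(2k_2)$ with blue input.
Suppose that $\mathcal{P}(k_1)>0$ and that
$\mathcal{P}(k)\le Q^2\mathcal{P}(k_1)$ throughout the band. Then}
\begin{equation}
G\ge\frac18\,(k_2L)^{-(m+2)} \label{Bound}
\end{equation}
{\it for every even integer $m\ge2$ such that}
\begin{equation}
\sin\frac1m\ge(4\kappa Q)^{1/\gamma}\,\frac{k_1}{k_2}.
\label{m}
\end{equation}

The proof is an argument of Remez type. Its only external input is
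Bernstein's inequality \cite{BorErd}: a real trigonometric
polynomial $\mathcal{T}$ of degree at most $m$ satisfies
$\max|\mathcal{T}'|\le m\max|\mathcal{T}|$.

Normalize $f$ so that $\|f(k_1)\|=1$, and let $f_m$ be its Taylor
polynomial of degree $m$. By Cauchy's estimates, the coefficient of
$k^j$ has norm at most $GL^j$, and only even $j$ occur. Therefore
\begin{equation}
E\equiv\max_{0\le k\le k_2}\|f-f_m\|
\le\frac{G(k_2L)^{m+2}}{1-(k_2L)^2}\le\frac43\,G(k_2L)^{m+2}.
\label{Tail}
\end{equation}

Let $P$ be the maximum of $\|f_m\|$ on $[0,k_2]$, attained at
$k_0=k_2\sin\vartheta_0$ with $0\le\vartheta_0\le\pi/2$. If $P=0$,
then $E\ge1$ and (\ref{Bound}) follows. Otherwise, consider
\begin{equation}
\mathcal{T}(\vartheta)=P^{-1}f_m(k_0)^TW(k_1)\,
f_m(k_2\sin\vartheta).
\end{equation}
This trigonometric polynomial has degree at most $m$. It satisfies
$|\mathcal{T}|\le P$, by the Cauchy-Schwarz inequality, and
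$\mathcal{T}(\vartheta_0)=P$. Hence $\mathcal{T}'(\vartheta_0)=0$,
while Bernstein's inequality applied twice gives
$|\mathcal{T}''|\le m^2P$. It follows that
$\mathcal{T}\ge P/2$ for $|\vartheta-\vartheta_0|\le1/m$.

Now take $\vartheta_*=\max(\vartheta_0,1/m)$ and
$k_*=k_2\sin\vartheta_*$. We have just shown that
$\|f_m(k_*)\|\ge P/2$. By (\ref{m}), $k_*$ lies in the band, and
(\ref{Blue}) gives
\begin{equation}
\|f(k_*)\|\le\kappa\left(\frac{k_1}{k_*}\right)^{\gamma}
\sqrt{\mathcal{P}(k_*)}
\le\kappa Q\left(\frac{k_1}{k_*}\right)^{\gamma}\le\frac14.
\end{equation}
Combining these inequalities,
\begin{equation}
1=\|f(k_1)\|\le P+E\le2\left(\frac14+E\right)+E.
\end{equation}
So $E\ge1/6$, and (\ref{Tail}) yields (\ref{Bound}).

\subsection{Discussion}

Consider an Ekpyrotic contraction with $q\le0.1$. By
(\ref{Ekpblue}) we may take $\gamma=1$ and $\kappa^2=2$. Let the
band cover three decades, and ask only that the power never exceed
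twice its value at $k_1$. Then (\ref{m}) allows $m=124$, and
\begin{equation}
G\ge\frac18\,(k_2L)^{-126}.
\end{equation}
Even for $k_2L=0.1$ this exceeds $10^{125}$. For $k_2L=10^{-20}$ it
exceeds $10^{2519}$. By comparison, cancelling the Laplacian in
front of $\Psi$ at the single wavenumber $k_2$ takes a factor of
order $(k_2L)^{-2}$. The insensitivity assumed in Ref. \cite{CNZ}
can therefore be replaced by a far weaker condition.

The scaling of (\ref{Bound}) cannot be improved under our
hypotheses. Take one input with $W=k^4$, which is the growing mode
in the limit $q\rightarrow0$, and let $k_1\le k_2/2$. With
$\mathcal{C}_j$ the Chebyshev polynomial of degree
$j=\lceil k_2/k_1\rceil$, define the even polynomial
\begin{equation}
f(k)=\frac{1}{k^2}\left[1-
\frac{\mathcal{C}_j(y(k))}{\mathcal{C}_j(y(0))}\right],\qquad
y(k)=\frac{k_2^2+k_1^2-2k^2}{k_2^2-k_1^2}.
\end{equation}
On the band $|\mathcal{C}_j|\le1$, while
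$\mathcal{C}_j(y(0))=\cosh[2j\,\mathrm{artanh}(k_1/k_2)]\ge\cosh2$.
Thus $|\sqrt{\mathcal{P}}-1|\le1/\cosh2$ there. On $|k|=1/L$ we
have $|\mathcal{C}_j(y)|\le(2|y|+1)^j\le[7/(k_2L)^2]^j$, which gives
$G\le[7/(k_2L)^2]^j$. For wide bands, the least possible $\ln G$ is
therefore of order $(k_2/k_1)\ln(1/k_2L)$.

Causal limits on the spectra of seeded perturbations were studied
by Robinson and Wandelt \cite{RobWan}. Eq. (\ref{Bound}) applies
instead to the processing of perturbations that are already
correlated on large scales. The exponential cost is of the same
nature as that of superoscillations \cite{FerKem}.

\section{Remarks on tuning and non-linear effects}

The vanishing of $M$ is a tuning, and we have not identified a
symmetry that protects it. It also has a side effect. At $k=0$, any
$\phi(\eta)$ supported in $Z$, together with
$\zeta'=-\mathcal{H}\phi$, extremizes (\ref{S2}). If $Z$ is an
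interval, the homogeneous lapse is then undetermined.

This degeneracy can be removed without changing the result. Replace
$M$ by $M+\mu^2\alpha$, which is strictly positive for any constant
$\mu>0$. The weight $r$ changes by at most $r\mu^2/k^2$, so
(\ref{Cont}) bounds the change in $T$ by
$\Lambda e^{2\Lambda}\mu^2/k^2$. The last two lines of
(\ref{Diagram}) then hold for $\mu\ll k\ll1$, with additional
relative corrections $O(\mu^2/k^2)$. The length $1/\mu$ is the
screening length of the lapse, and it must exceed the observed
wavelengths. Sect. 6 shows that a long range is unavoidable for any
bounce of moderate gain.

Our analysis is linear, like that of Ref. \cite{Bozza}, and
stability here means the absence of ghost and gradient
instabilities. We have not determined the strong coupling scale.
Moreover, the factor $1/(M+\alpha k^2)$ also acts on the quadratic
terms omitted from Eq. (\ref{E2}). Such terms generically contain
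white noise on large scales \cite{BIS}. In GR it has been argued
that this noise does not produce an infrared-enhanced curvature
perturbation \cite{Hu}. In our models it might, and it could then
dominate (\ref{Final}). Until this is computed, we do not claim
that the models are observationally viable.

\section{Conclusions}

The relation $\delta p\propto\Psi$ follows from a local, generally
covariant action, and it is compatible with a smooth bounce without
ghost or gradient instabilities. Thus none of these requirements
forbids the transfer of the Ekpyrotic spectrum in linear theory.
This answers the existence question of Ref. \cite{Bozza} at the
level of a four-dimensional action. A derivation from string theory
remains open.

Within our class of actions, the transfer takes place exactly when
the number $T^0_{12}$ is non-zero. Between full transfer and
suppression by $k^2$ there is an infinite sequence of intermediate
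behaviors, with $n_s=1-2q+2/n$, which no expansion in Laplacians
can reveal.

For bounces of finite range, the known long-wavelength arguments
are replaced by the inequality (\ref{Bound}). It holds on a finite
band, for any number of fields and scales, and its scaling is
optimal. A bounce that flattens blue initial spectra must either
act over distances comparable to the observed wavelengths, or have
a gain that is exponentially large in $k_2/k_1$.

\appendix

\section{Quadratic action}

We work in cosmic time, with $H=\dot a/a$, $\rho=3H^2$ and
$p=-3H^2-2\dot H$. In the gauge $\chi=t$ we have $\sqrt X=1/N$ and
$A_i=\partial_iN/N$, where $N=1+\phi$ is the lapse. Let $h_{ij}$ be
the spatial metric, $\sqrt h$ its volume element and $K_{ij}$ the
extrinsic curvature. Up to a total derivative, the Lagrangian
density of (\ref{Action}) is
\begin{equation}
\fl\sqrt h\left[\frac N2\left(K_{ij}K^{ij}-K^2\right)
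+\frac{1+D\phi}{2}\,\mathcal{R}+p-\rho\phi
+\frac{M}{a^2}\frac{\phi^2}{N}
+\frac{\alpha}{N}h^{ij}\phi_{,i}\phi_{,j}\right]. \label{ADM}
\end{equation}
The terms containing $M$, $\alpha$ and $D$ carry a factor $\phi$,
so they do not affect the quadratic action of vector and tensor
modes.

For scalar modes we fix the remaining gauge freedom by
$h_{ij}=a^2e^{-2\zeta}\delta_{ij}$, and write the shift as
$N^i=B_{,i}$. Then $N{K^i}_j=\Xi\,\delta_{ij}-B_{,ij}$, with
$\Xi=H-\dot\zeta+B_{,i}\zeta_{,i}$. The first term of (\ref{ADM})
is
\begin{equation}
\frac{\sqrt h}{N}\left[-3\Xi^2+2\Xi\nabla^2B
+\frac12B_{,ij}B_{,ij}-\frac12(\nabla^2B)^2\right].
\end{equation}
To second order, the last two terms form a total derivative. The
other terms containing $B$ are
\begin{equation}
a^3\left[-6HB_{,i}\zeta_{,i}
+2(H-\dot\zeta-3H\zeta-H\phi)\nabla^2B\right],
\end{equation}
which reduce to $-2a^3(\dot\zeta+H\phi)\nabla^2B$ after integration
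by parts.

For the terms without spatial derivatives we use the identity
\begin{equation}
\frac{(H-\dot\zeta)^2}{N}=\frac{(\dot\zeta+H\phi)^2}{N}
+2H(H-\dot\zeta)-H^2N.
\end{equation}
With the expressions of $\rho$ and $p$, their sum is exactly
\begin{equation}
\frac{\sqrt h}{N}\left[-3(\dot\zeta+H\phi)^2
+\frac{M}{a^2}\phi^2\right]-2\,\partial_t\left(\sqrt h\,H\right).
\end{equation}

Finally, $\sqrt h\,\mathcal{R}
=ae^{-\zeta}[4\nabla^2\zeta-2(\nabla\zeta)^2]$. Up to total
derivatives, the curvature and acceleration terms give
\begin{equation}
a\left[(\nabla\zeta)^2+2D\phi\nabla^2\zeta
+\alpha(\nabla\phi)^2\right].
\end{equation}

No term linear in the perturbations remains, so the background
solves the metric equations. The equation for $\chi$ follows from
these by the Bianchi identity. Adding the three contributions, with
$dt=a\,d\eta$ and $\sigma=-aB$, we obtain Eq. (\ref{S2}).

\end{document}
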